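\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[A convenient category of well-filtered spaces]
{Existence of a convenient category of well-filtered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a well-filtered space Smyth generated if the union of every Scott open family of its compact saturated sets is open. We prove that these spaces form a complete, cocomplete and cartesian closed category, coreflective among all well-filtered spaces. It contains every well-filtered dcpo and the well-filterification of every core compactly generated $T_0$ space, and its Hausdorff objects are exactly the Hausdorff $k$-spaces. We also prove that compact generation cannot provide such a category: no cartesian closed category of well-filtered core compactly generated spaces contains all sober compactly generated spaces. The same example shows that well-filterification does not preserve (core) compact generation.
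\end{abstract}

\maketitle

Domain theory needs categories of spaces that are convenient in the sense of Steenrod \cite{steenrod}, with limits, colimits and function spaces. For d-spaces, the compactly generated ones form such a category \cite{bss}. Sobriety is much more fragile. The Scott space of a complete lattice need not be sober \cite{isbell}, even when the lattice is the product of two Scott sober complete lattices \cite{he-sober}. Well-filteredness lies between these two properties, and there is evidence that it behaves better than sobriety. Wu, Xi, Xu and Zhao \cite{wxxz} showed that every $T_0$ space has a well-filterification and that well-filteredness passes to binary products. Every complete lattice is well-filtered in its Scott topology \cite{xi-lawson}, and He \cite{he-wf} recently showed that so is every product of well-filtered dcpos. The next question is whether well-filtered spaces have function spaces.

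The standard way to obtain function spaces is to generate topologies by mappings from compact Hausdorff spaces or, most generally, from core compact spaces \cite{day}\cite{els}. Li and Miao \cite{li-miao} proved that core compactly generated spaces are closed under d-completion and under $\omega$-well-filterification, but not under sobrification (compare \cite{gs}). These results do not cover well-filterification itself. In Section 5 we settle that case negatively, and show that the well-filtered (core) compactly generated spaces are not cartesian closed.

Our main result, Theorem \ref{ccc}, is that a convenient category of well-filtered spaces exists nevertheless, and that it contains all the well-filtered core compactly generated spaces (Theorem \ref{ccg}). The strategy is to replace mappings from test spaces by the Scott topology on the poset of compact saturated sets of the space itself. The idea of treating $k$-spaces order-theoretically, without separation axioms, is due to Hofmann and Lawson \cite{hofmann-lawson}, who worked with sober spaces and the duality of semilattices. The closest recent results are those of Xu, Wen and Xi on Scott power spaces \cite{xwx}, and those of \cite{he-wf} and \cite{li-miao}. We indicate the connections where they arise.

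\section{Smyth generated spaces}

All spaces are $T_0$, and all categories of spaces are full. Order-theoretic notions in a space refer to its specialization order. Compactness includes no separation axiom, and a space is locally compact if each point has a base of compact neighbourhoods. We write $\OO(X)$ for the lattice of open sets of $X$, and $\Sigma P$ for a dcpo $P$ with its Scott topology. A dcpo is called well-filtered if its Scott space is. For standard facts see \cite{comp}.

Let $\KK(X)$ be the set of nonempty compact saturated subsets of $X$, ordered by reverse inclusion. For $U\subseteq X$ put $\Box U=\{K\in\KK(X): K\subseteq U\}$, and let
$$\xi_X: X\lra \KK(X),\qquad \xi_X(x)=\ua x.$$
This is an order embedding. The space $X$ is {\sl well-filtered} if every closed set that meets all members of a filtered family $\mathcal K\subseteq\KK(X)$ also meets $\bigcap\mathcal K$. Filtered and directed families are nonempty by convention.

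\begin{rmk}\label{standard}
(1) If $X$ is well-filtered, then $\KK(X)$ is a dcpo whose directed suprema are intersections, and $\Box U$ is Scott open for every open $U$. Sober spaces are well-filtered, and so are closed subspaces of well-filtered spaces.

(2) If $f: X\lra Y$ is a continuous mapping of well-filtered spaces, then $\KK(f)(K)=\ua f(K)$ defines a Scott continuous mapping $\KK(X)\lra\KK(Y)$. Indeed, $y\in\ua f(K)$ holds iff $K$ meets the closed set $f^{-1}(\da y)$. Also $\KK(f)\circ\xi_X=\xi_Y\circ f$.

(3) A subset of the product of two dcpos is Scott open iff all its horizontal and vertical sections are Scott open.

(4) By \cite{wxxz}, each space $X$ has a well-filterification $\eta_X: X\lra W(X)$. That is, $W(X)$ is well-filtered, and each continuous mapping from $X$ to a well-filtered space extends uniquely along $\eta_X$. The construction, which follows \cite{keimel-lawson}, realizes $W(X)$ as a subspace of the sobrification of $X$ that contains $X$. In particular $\OO(W(X))\cong\OO(X)$.
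\end{rmk}

A {\sl Rudin pair} $(\mathcal K,F)$ in a space $Z$ consists of a filtered family $\mathcal K\subseteq\KK(Z)$ and a set $F$ that is minimal among the closed sets meeting every member of $\mathcal K$. By the topological Rudin lemma \cite{heckmann-keimel}, every closed set meeting all members of $\mathcal K$ contains such an $F$. The next lemma collects known arguments from \cite{wxxz}\cite{sxxz}\cite{xsxz} in the form that we need.

\begin{lem}\label{rudin}
Let $Z$ be a space.

(1) If $(\mathcal K,F)$ is a Rudin pair in $Z$ and an open set $U$ meets $F$, then $K\cap F\subseteq U$ for some $K\in\mathcal K$.

(2) If $(\mathcal K,F)$ is a Rudin pair in $Z$ and $f: Z\lra X$ is continuous with $X$ well-filtered, then there is $x\in X$ such that
$$\cl f(F)=\da x\qquad\mbox{and}\qquad\bigcap_{K\in\mathcal K}\ua f(K\cap F)=\ua x.$$

(3) If $F$ has a greatest element for every Rudin pair $(\mathcal K,F)$ in $Z$, then $Z$ is well-filtered.
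\end{lem}

\begin{proof}
(1) The proper closed subset $F-U$ of $F$ misses some $K\in\mathcal K$.

(2) The sets $\ua f(K\cap F)$ form a filtered family in $\KK(X)$, and each meets $\cl f(F)$. Choose $x\in\cl f(F)$ in their intersection. The closed set $F\cap f^{-1}(\da x)$ meets every $K\in\mathcal K$, so it equals $F$. Hence $\cl f(F)=\da x$. If $V$ is an open neighbourhood of $x$, then $f^{-1}(V)$ meets $F$, and (1) gives $K$ with $\ua f(K\cap F)\subseteq V$. Thus the intersection is exactly $\ua x$.

(3) Let a closed set $C$ meet all members of a filtered family $\mathcal K$, and take a Rudin pair $(\mathcal K,F)$ with $F\subseteq C$. The greatest element of $F$ lies above a point of each $K\in\mathcal K$, so it belongs to $C\cap\bigcap\mathcal K$.
\end{proof}

\begin{dfn}
A space $X$ is {\sl Smyth generated} if it is well-filtered and $\bigcup\mathcal U$ is open in $X$ for every Scott open subset $\mathcal U$ of $\KK(X)$. The category of Smyth generated spaces is denoted by $\SG$.
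\end{dfn}

\begin{rmk}\label{examples}
(1) For a Scott open $\mathcal U\subseteq\KK(X)$ we have $\bigcup\mathcal U=\xi_X^{-1}(\mathcal U)$. So a well-filtered space $X$ is Smyth generated iff $\xi_X: X\lra\Sigma\KK(X)$ is continuous. In that case $\xi_X$ is an embedding, because $U=\xi_X^{-1}(\Box U)$ for open $U$.

(2) If $P$ is a well-filtered dcpo, then $\Sigma P$ is Smyth generated, since $\ua\bigvee D=\bigcap_{d\in D}\ua d$ for directed $D$.

(3) Every locally compact well-filtered space is Smyth generated. The compact saturated neighbourhoods of a point $x$ form a filtered family with intersection $\ua x$, so a Scott open family containing $\ua x$ contains one of them.

(4) An uncountable set with the co-countable topology is well-filtered but not Smyth generated. Its compact sets are finite, so each family $\{\{x\}\}$ is Scott open.
\end{rmk}

\section{Existence of Smyth modifications}

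We first construct the analogue of the $k$-ification. For a well-filtered space $X$, let $X^+$ be the set $X$ with the topology
$$\{\xi_X^{-1}(\mathcal U): \mathcal U\mbox{ is Scott open in }\KK(X)\}.$$
It is finer than the topology of $X$ and has the same specialization order. Clearly $X$ is Smyth generated iff $X^+=X$.

\begin{lem}\label{plus}
If $X$ is well-filtered, then so is $X^+$. A continuous mapping $f: X\lra Y$ of well-filtered spaces is also continuous from $X^+$ to $Y^+$.
\end{lem}

\begin{proof}
Let $(\mathcal K,F)$ be a Rudin pair in $X^+$. Apply Lemma \ref{rudin}(2) to the identity mapping $X^+\lra X$. We get an upper bound $x$ of $F$ such that $\ua x$ is the supremum in $\KK(X)$ of the directed family $\{\ua(K\cap F): K\in\mathcal K\}$.

Write $X-F=\bigcup\mathcal U$ with $\mathcal U$ Scott open in $\KK(X)$. If $x\notin F$, then $\ua x\in\mathcal U$, so $\ua(K\cap F)\in\mathcal U$ for some $K$. This gives $K\cap F\subseteq X-F$, which is impossible. Hence $x\in F$, and $X^+$ is well-filtered by Lemma \ref{rudin}(3).

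The second assertion follows from Remark \ref{standard}(2).
\end{proof}

\begin{lem}\label{chain}
Let $\{\tau_i\}_{i\in I}$ be a nonempty chain of well-filtered topologies on a set $X$, all with the same specialization order. Then the topology $\tau$ with base $\bigcup_{i\in I}\tau_i$ is well-filtered and has that order.
\end{lem}

\begin{proof}
The assertion about the order is clear. Let $(\mathcal K,F)$ be a Rudin pair in $(X,\tau)$. By Lemma \ref{rudin}(2), the $\tau_i$-closure of $F$ is $\da x_i$ for some $x_i$. Since principal ideals are closed, $x_i$ is the least upper bound of $F$. So $x=x_i$ does not depend on $i$. Every basic neighbourhood of $x$ therefore meets $F$, and $x\in F$. Now apply Lemma \ref{rudin}(3).
\end{proof}

\begin{thm}\label{modification}
Every well-filtered space $X$ carries a finer topology with the same specialization order such that the resulting space $sX$ is Smyth generated, and every continuous mapping from a Smyth generated space to $X$ is continuous into $sX$.
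\end{thm}

\begin{proof}
Put $X^0=X$ and $X^{\alpha+1}=(X^\alpha)^+$. At a limit ordinal take the topology generated by all earlier ones. By Lemmas \ref{plus} and \ref{chain}, these spaces are well-filtered and have the order of $X$. The topologies increase, so $X^{\alpha+1}=X^\alpha$ for some $\alpha$. Let $sX$ be this space.

Let $Z$ be Smyth generated. If $f: Z\lra X^\beta$ is continuous, then so is $f: Z=Z^+\lra X^{\beta+1}$, by Lemma \ref{plus}. Continuity also passes to limit stages. The last assertion follows by induction.
\end{proof}

We call $sX$ the {\sl Smyth modification} of $X$.

\begin{cor}\label{complete}
The category $\SG$ is coreflective in the category of well-filtered spaces, and it is complete and cocomplete. Its limits are the Smyth modifications of the topological limits. Its colimits are the well-filterifications of the colimits in the category of $T_0$ spaces.
\end{cor}

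\begin{proof}
Combine Theorem \ref{modification} with Remark \ref{standard}(4), using the usual description of limits and colimits in reflective and coreflective subcategories.
\end{proof}

\section{The category of Smyth generated spaces is cartesian closed}

Corollary \ref{complete} gives products only through a transfinite iteration. To obtain function spaces we need to know their open sets. For $H\subseteq X\times Y$, $x\in X$ and $L\subseteq Y$, write
$$H_x=\{y\in Y: (x,y)\in H\},\qquad H^L=\{x\in X: L\subseteq H_x\}.$$

\begin{lem}\label{opens}
Let $X$ and $Y$ be Smyth generated. The following are equivalent for $H\subseteq X\times Y$.

(1) $H=\{(x,y): (\ua x,\ua y)\in\mathcal H\}$ for some Scott open subset $\mathcal H$ of the dcpo $\KK(X)\times\KK(Y)$.

(2) Each $H_x$ is open, and $x\mapsto H_x$ is continuous from $X$ to $\Sigma\OO(Y)$.

(3) Each $H_x$ is open, and $H^L$ is open for each $L\in\KK(Y)$.

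(4) $H$ is an upper set, and $\{(K,L): K\times L\subseteq H\}$ is Scott open in $\KK(X)\times\KK(Y)$.
\end{lem}

\begin{proof}
(1) implies (2). For $K\in\KK(X)$ put $\varphi(K)=\{y: (K,\ua y)\in\mathcal H\}$. This set is open because $Y$ is Smyth generated. The mapping $\varphi:\KK(X)\lra\OO(Y)$ is Scott continuous, since $\{K: (K,\ua y)\in\mathcal H\}$ is Scott open for each $y$. Now $H_x=\varphi(\xi_X(x))$, and $\xi_X$ is continuous.

(2) implies (3). The set $\{V\in\OO(Y): L\subseteq V\}$ is Scott open.

(3) implies (4). The sections of $H$ are the open sets $H_x$ and $H^{\ua y}$, so $H$ is an upper set. By Remark \ref{standard}(3), we may check Scott openness in each variable separately. For fixed $L$ the section is $\Box(H^L)$, which is Scott open.

For fixed $K$ the section is an upper set of $\KK(Y)$. Let $\{L_i\}_{i\in I}$ be a filtered family in $\KK(Y)$ with $K\times\bigcap_iL_i\subseteq H$. For each $x\in K$, the open set $H_x$ contains some $L_i$, because $Y$ is well-filtered. So the sets $H^{L_i}$ form a directed open cover of $K$. Hence $K\times L_i\subseteq H$ for some $i$.

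(4) implies (1). As $H$ is an upper set, $(x,y)\in H$ iff $\ua x\times\ua y\subseteq H$.
\end{proof}

The sets in Lemma \ref{opens} form a topology on $X\times Y$, namely the one induced by the order embedding
$$\xi_X\times\xi_Y: X\times Y\lra\Sigma(\KK(X)\times\KK(Y)).$$
Denote this space by $X\otimes Y$. Its specialization order is the product order. By condition (3), its topology is finer than the product topology.

For Scott spaces, Claims 1 and 2 in the next proof were obtained by He \cite{he-wf}; see Proposition \ref{classical}(2) below.

\begin{lem}\label{product}
If $X$ and $Y$ are Smyth generated, then $X\otimes Y$ is Smyth generated and is their product in $\SG$. Thus $X\otimes Y=s(X\times Y)$.
\end{lem}

\begin{proof}
Claim 1. $X\otimes Y$ is well-filtered.

Let $(\mathcal K,F)$ be a Rudin pair in $X\otimes Y$. For $K\in\mathcal K$, let $A_K$ and $B_K$ be the saturations of the two projections of $K\cap F$. Apply Lemma \ref{rudin}(2) to both projections. We get an upper bound $(x,y)$ of $F$ such that $(\ua x,\ua y)$ is the supremum of the directed family $\{(A_K,B_K): K\in\mathcal K\}$.

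If $(x,y)\notin F$, then $\ua x\times\ua y$ lies in the open complement of $F$. By Lemma \ref{opens}(4), so does $A_K\times B_K$ for some $K$. But $A_K\times B_K$ contains the nonempty set $K\cap F$. Hence $(x,y)\in F$, and Lemma \ref{rudin}(3) applies.

Claim 2. If $K\in\KK(X)$ and $L\in\KK(Y)$, then $K\times L\in\KK(X\otimes Y)$.

This set is nonempty and saturated. Let $\{H_i\}_{i\in I}$ be a directed open cover of it. For $x\in K$, the open sets $(H_i)_x$ cover $L$, so one of them contains $L$. Thus the open sets $(H_i)^L$ cover $K$, and one of them contains $K$. This means that $K\times L\subseteq H_i$.

Claim 3. $X\otimes Y$ is Smyth generated.

The mapping $m(K,L)=K\times L$ from $\KK(X)\times\KK(Y)$ to $\KK(X\otimes Y)$ preserves filtered intersections, so it is Scott continuous. Hence $\xi_{X\otimes Y}=m\circ(\xi_X\times\xi_Y)$ is continuous.

Finally, let $f: Z\lra X$ and $g: Z\lra Y$ be continuous, with $Z$ Smyth generated. Then
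$$(\xi_X\times\xi_Y)\circ\langle f,g\rangle=\langle\KK(f),\KK(g)\rangle\circ\xi_Z.$$
The right side is continuous into $\Sigma(\KK(X)\times\KK(Y))$, by Remark \ref{standard}(2). So $\langle f,g\rangle: Z\lra X\otimes Y$ is continuous.
\end{proof}

Let $C(Y,Z)$ be the set of continuous mappings from $Y$ to $Z$ with the compact-open topology. It has the subbase
$$[L,V]=\{f: f(L)\subseteq V\}\qquad(L\in\KK(Y),\ V\in\OO(Z)).$$
Its specialization order is the pointwise order, and evaluation at each point of $Y$ is continuous.

\begin{lem}\label{compact-open}
If $Y$ is Smyth generated and $Z$ is well-filtered, then $C(Y,Z)$ is well-filtered.
\end{lem}

\begin{proof}
Let $(\mathcal K,F)$ be a Rudin pair in $C(Y,Z)$. By Lemma \ref{rudin}(2), for each $y\in Y$ there is $g(y)\in Z$ with $\cl\{f(y): f\in F\}=\da g(y)$. For open $V\subseteq Z$ we then have
$$g^{-1}(V)=\bigcup_{f\in F}f^{-1}(V).$$
So $g$ is continuous, and it is an upper bound of $F$. It remains to prove that $g\in F$. Fix an open set $V\subseteq Z$, and for $K\in\mathcal K$ put
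$$U_K=\{y\in Y: f(y)\in V\mbox{ for all }f\in K\cap F\}.$$

Claim 1. $U_K$ is open.

Since $U_K$ is an upper set, it is the union of the family
$$\Box U_K=\{L\in\KK(Y): K\cap F\subseteq[L,V]\}.$$
As $Y$ is Smyth generated, it suffices to show that this family is Scott open. Let $\{L_i\}_{i\in I}$ be filtered with $\bigcap_iL_i\subseteq U_K$. For each $f\in K\cap F$, the open set $f^{-1}(V)$ contains some $L_i$. Thus the sets $[L_i,V]$ form a directed open cover of the compact set $K\cap F$, and one of them contains it.

Claim 2. If $g\in[L,V]$, then $K\cap F\subseteq[L,V]$ for some $K\in\mathcal K$.

For $y\in L$ we have $g(y)\in V$, so $[\ua y,V]$ meets $F$. By Lemma \ref{rudin}(1), $y\in U_K$ for some $K$. The sets $U_K$ therefore form a directed open cover of $L$. Hence $L\subseteq U_K$ for some $K$, as claimed.

Since $\mathcal K$ is filtered and $V$ was arbitrary, Claim 2 shows that each neighbourhood of $g$ contains one of the nonempty sets $K\cap F$. So $g\in F$, and Lemma \ref{rudin}(3) applies.
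\end{proof}

We can now prove the main theorem.

\begin{thm}\label{ccc}
The category $\SG$ is complete, cocomplete and cartesian closed. The product of $X$ and $Y$ is $X\otimes Y$, and the exponential of $Z$ by $Y$ is
$$Z^Y=s\,C(Y,Z).$$
\end{thm}

\begin{proof}
Limits and colimits were obtained in Corollary \ref{complete}, and products in Lemma \ref{product}. The space $Z^Y$ is defined, and lies in $\SG$, by Lemma \ref{compact-open} and Theorem \ref{modification}.

Let $X,Y,Z$ be Smyth generated and let $h: X\times Y\lra Z$ be any mapping. Put $h^\sharp(x)=h(x,\cdot)$. For open $V\subseteq Z$ and $H=h^{-1}(V)$ we have
$$H_x=h^\sharp(x)^{-1}(V),\qquad H^L=\{x: h^\sharp(x)(L)\subseteq V\}.$$
By Lemma \ref{opens}(3), $h$ is continuous on $X\otimes Y$ iff $h^\sharp$ is a continuous mapping from $X$ to $C(Y,Z)$. By Theorem \ref{modification}, this holds iff $h^\sharp$ is a continuous mapping from $X$ to $Z^Y$. The bijection $h\mapsto h^\sharp$ is clearly natural in $X$.
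\end{proof}

\section{The classical spaces are Smyth generated}

A space is core compact if its lattice of open sets is continuous. A {\sl probe} of a space $X$ is a continuous mapping from a core compact space to $X$. Let $cX$ be the set $X$ in which a subset is open iff its preimage under every probe is open. Then $X$ is {\sl core compactly generated} if $cX=X$, and $cX$ always has this property. Using only compact Hausdorff spaces as domains of probes, one obtains $kX$ and the {\sl compactly generated} spaces, or $k$-spaces. These are core compactly generated, and they include all sequential spaces and all Scott spaces of dcpos \cite{els}. Allowing probes with non-$T_0$ domains changes nothing, as they factor through the $T_0$ quotient.

\begin{rmk}\label{corecompact}
Every core compact well-filtered space is sober \cite{lwx}, and every core compact sober space is locally compact \cite{comp}. By Remark \ref{standard}(4), if $C$ is core compact, then $W(C)$ is the sobrification of $C$ and is locally compact. If $D$ is also core compact, then so is $C\times D$. Since sobrification preserves products, Remark \ref{examples}(3) and Lemma \ref{product} give
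$$W(C\times D)=W(C)\times W(D)=W(C)\otimes W(D).$$
\end{rmk}

\begin{lem}\label{lifting}
Every continuous mapping $f$ from a core compactly generated space $X$ to a well-filtered space $Z$ is continuous into $sZ$.
\end{lem}

\begin{proof}
For a probe $p: C\lra X$, the mapping $f\circ p$ extends to the Smyth generated space $W(C)$. So it is continuous into $sZ$. As $X=cX$, the same holds for $f$.
\end{proof}

\begin{thm}\label{ccg}
Let $X$ and $Y$ be core compactly generated spaces.

(1) $W(X)$ is Smyth generated. In particular, $X$ is Smyth generated if it is well-filtered.

(2) $\eta_X\times\eta_Y: c(X\times Y)\lra W(X)\otimes W(Y)$ is a well-filterification.
\end{thm}

\begin{proof}
(1) By Lemma \ref{lifting}, $\eta_X$ is continuous into $sW(X)$, so it extends to a continuous mapping $W(X)\lra sW(X)$. Viewed as a mapping into $W(X)$, this extension is the identity, by uniqueness. Hence $sW(X)=W(X)$.

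(2) The mapping is continuous by Lemmas \ref{lifting} and \ref{product}. Let $h: c(X\times Y)\lra Z$ be continuous with $Z$ well-filtered. It has at most one extension, as one sees by applying uniqueness in each variable in turn. For existence we may assume, by Lemma \ref{lifting}, that $Z$ is Smyth generated. Let $h_x\in Z^{W(Y)}$ be the extension of $h(x,\cdot)$. It suffices to prove that $x\mapsto h_x$ is continuous, since we can then extend it to $W(X)$ and transpose.

Fix a probe $p: C\lra X$, and let $g_y\in Z^{W(C)}$ be the extension of $h(p(\cdot),y)$. For a probe $q: D\lra Y$, the continuous mapping $h\circ(p\times q)$ extends to $W(C)\otimes W(D)$, by Remark \ref{corecompact}. Transposing shows that $v\mapsto g_{q(v)}$ is continuous on $D$. Hence $y\mapsto g_y$ is continuous. Extend it to $W(Y)$ and exchange the two variables. This gives a continuous mapping $W(C)\lra Z^{W(Y)}$, whose restriction to $C$ is $u\mapsto h_{p(u)}$ by uniqueness of extensions. Since $p$ was arbitrary, $x\mapsto h_x$ is continuous.
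\end{proof}

The operations of $\SG$ agree with the familiar ones in the following cases.

\begin{prop}\label{classical}
(1) If $X$ is Hausdorff, then $sX=kX$. So the Hausdorff objects of $\SG$ are the Hausdorff $k$-spaces, with the products and function spaces of \cite{steenrod}.

(2) For well-filtered dcpos $P$ and $Q$, $\Sigma P\otimes\Sigma Q=\Sigma(P\times Q)$.

(3) For FS-domains $P$ and $Q$, the exponential $(\Sigma Q)^{\Sigma P}$ is the Scott space of the dcpo $[P\to Q]$ of Scott continuous mappings.

(4) If $\mathbb S$ is the Sierpi\'nski space and $Y$ is Smyth generated, then $\mathbb S^Y=\Sigma\OO(Y)$.
\end{prop}

\begin{proof}
(1) The identity $kX\lra sX$ is continuous by Lemma \ref{lifting}. Conversely, let $U$ be open in $kX$, and let $\{K_i\}_{i\in I}$ be a filtered family in $\KK(X)$ with $\bigcap_iK_i\subseteq U$. The sets $K_i-U$ are compact and closed, and form a filtered family with empty intersection. So one of them is empty. Thus $\Box U$ is Scott open in $\KK(X)$, and $U$ is open in $X^+$, hence in $sX$.

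(2) An open set of $\Sigma P\otimes\Sigma Q$ has Scott open sections, so it is Scott open. Conversely, let $H$ be Scott open and $L\in\KK(\Sigma Q)$. If $D$ is directed and $\bigvee D\in H^L$, then the sets $H_d$ $(d\in D)$ form a directed open cover of $L$, so $D$ meets $H^L$. Hence $H$ satisfies Lemma \ref{opens}(3).

(3) The dcpo $[P\to Q]$ is an FS-domain \cite{comp}, so its Scott space is in $\SG$. It remains to recall why its Scott topology is the compact-open topology. The sets $[L,V]$ are Scott open. Conversely, let $\mathcal U$ be a Scott open neighbourhood of $f$. There are finitely separating mappings $\delta$ on $P$ and $\varepsilon$ on $Q$ with $\varepsilon f\delta\in\mathcal U$. Let $M$ be a finite set separating $\delta$ from the identity. The set
$$\{g: \varepsilon f(m)\ll g(m)\mbox{ for all }m\in M\}$$
is a compact-open neighbourhood of $f$. Its members lie above $\varepsilon f\delta$, so it is contained in $\mathcal U$.

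(4) Identify $C(Y,\mathbb S)$ with the set $\OO(Y)$. The space $\Sigma\OO(Y)$ is well-filtered \cite{xi-lawson}, hence in $\SG$, and its topology is finer than the compact-open topology. So the identity $\Sigma\OO(Y)\lra\mathbb S^Y$ is continuous. For the converse, apply Lemma \ref{opens}(2) to the open subset $\{(V,y): y\in V\}$ of $\mathbb S^Y\otimes Y$.
\end{proof}

The category also carries the Smyth power construction in its concrete form. Xu, Wen and Xi \cite{xwx} proved that $\Sigma\KK(X)$ is well-filtered whenever $X$ is, so this space lies in $\SG$. A mapping $f: Z\lra\KK(X)$ is {\sl upper semicontinuous} if $f^{-1}(\Box U)$ is open for each open $U\subseteq X$. For core compactly generated domains, the continuity statement in (1) below is due to Li and Miao \cite{li-miao}, who showed that $c$ turns the upper Vietoris topology on $\KK(X)$ into the Scott topology. Their result also gives the second sentence of Theorem \ref{ccg}(1).

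\begin{prop}\label{smyth}
(1) A well-filtered space $Z$ is Smyth generated iff, for every well-filtered $X$, each upper semicontinuous $f: Z\lra\KK(X)$ is continuous into $\Sigma\KK(X)$.

(2) The assignment $X\mapsto\Sigma\KK(X)$ is a monad on $\SG$ with unit $\xi$.

(3) Every Smyth generated space is the equalizer of two continuous mappings between Scott spaces of well-filtered dcpos.
\end{prop}

\begin{proof}
(1) For sufficiency take $f=\xi_Z$. For necessity put $f^\dagger(K)=\bigcup_{z\in K}f(z)$ for $K\in\KK(Z)$. If $\{U_i\}_{i\in I}$ is a directed open cover of this set, then the open sets $f^{-1}(\Box U_i)$ cover $K$. It follows that $f^\dagger(K)\in\KK(X)$. A point $x$ belongs to $f^\dagger(K)$ iff $K$ meets the closed set $Z-f^{-1}(\Box(X-\da x))$. Since $Z$ is well-filtered, $f^\dagger$ is Scott continuous. Finally $f=f^\dagger\circ\xi_Z$.

(2) The operation $f\mapsto f^\dagger$ satisfies $\xi^\dagger=\mathrm{id}$, $f^\dagger\circ\xi=f$ and $(g^\dagger\circ f)^\dagger=g^\dagger\circ f^\dagger$.

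(3) Consider $\xi_{\Sigma\KK(X)}$ and $\KK(\xi_X)$, both from $\KK(X)$ to $\KK(\Sigma\KK(X))$. They send $K$ to $\{L: L\subseteq K\}$ and to $\{L: L\subseteq\ua x\mbox{ for some }x\in K\}$, respectively. These agree iff $K=\ua x$ for some $x$. So the embedding $\xi_X$ is their equalizer.
\end{proof}

\section{Well-filtered compactly generated spaces are not cartesian closed}

We finally show that one has to go beyond core compactly generated spaces. The example has a chain of compact sets of length $\omega_1$ whose limit point cannot be approached by any probe. It is constructed in ZFC.

Partition $\omega_1$ into stationary sets $S_m$ $(m\in\omega)$; see \cite{jech}. Take two new symbols $a,b$ and let
$$T=\omega_1\times(\omega\cup\{a,b\}).$$
The {\sl level} $\lambda(t)$ of $t\in T$ is its first coordinate, and its {\sl colour} is the number $m$ with $\lambda(t)\in S_m$. A subset of $T$ is {\sl bounded} if its levels are bounded in $\omega_1$, that is, if it is countable. A {\sl basic sequence} is a sequence in $T$ of one of the following three mutually exclusive types.

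\smallskip
(B1) Its terms are $(\delta,m_n)$, where $m_0<m_1<\cdots$ in $\omega$. Its {\sl limit} is $(\delta,a)$.

(B2) Its levels increase strictly to $\delta$ and all its terms have colour $m$. Its limit is $(\delta,m)$.

(B3) Its levels increase strictly to $\delta$ and its colours increase strictly. Its limit is $(\delta,b)$.
\smallskip

Call $A\subseteq T$ {\sl stable} if it contains the limit of each basic sequence in $A$.

\begin{rmk}\label{stable}
(1) A subsequence of a basic sequence is basic with the same limit, and every injective sequence in $T$ has a basic subsequence.

(2) It follows that finite unions and arbitrary intersections of stable sets are stable, and that $\lambda(A)$ is closed in $\omega_1$ when $A$ is stable. The following sets are stable: finite sets, the terms of a basic sequence together with its limit, the sets $\{t:\lambda(t)\le\alpha\}$, and the sets
$$T_\alpha=\{t\in T:\lambda(t)\ge\alpha\}\qquad(\alpha<\omega_1).$$

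(3) A filtered family of nonempty bounded stable sets has nonempty intersection. Otherwise, since its members are countable, it contains a decreasing sequence $A_0\supseteq A_1\supseteq\cdots$ with empty intersection. Each $A_n$ is then infinite, so there is an injective sequence with $t_n\in A_n$. The limit of a basic subsequence lies in every $A_n$, a contradiction.
\end{rmk}

Let $\hat T=T\cup\{\top\}$. In the manner of Johnstone's dcpo \cite{johnstone}, we place below each $x\in\hat T$ a {\sl column} of new points $\langle x,\alpha\rangle$ $(\alpha<\omega_1)$, and we write $\langle x,\omega_1\rangle=x$. Let $Y$ consist of $\hat T$, all the columns, and one more point $o$. Put
$$G=Y-\{\langle\top,\alpha\rangle:\alpha<\omega_1\},\qquad Z=G-\{\top\}.$$
The following relations, together with equality, form a partial order on $Y$:
\[
\begin{array}{ll}
\langle x,\alpha\rangle\le\langle x,\beta\rangle & (x\in\hat T,\ \alpha\le\beta\le\omega_1),\\
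\langle x,\alpha\rangle\le t & (x\in\hat T,\ \alpha<\omega_1,\ t\in T_\alpha),\\
o\le y & (y\in G),\\
y\le\top & (y\in Y).
\end{array}
\]
Thus $T$ is an anti-chain and $G=\ua o$. Declare $F\subseteq Y$ closed if it satisfies the following conditions.

\smallskip
(C1) $F$ is a lower set.

(C2) $F\cap T$ is stable.

(C3) For each $x\in\hat T$, the set $\{\alpha\le\omega_1:\langle x,\alpha\rangle\in F\}$ is closed in the ordinal space $\omega_1+1$.
\smallskip

This defines a topology on $Y$. We give $G$ and $Z$ the subspace topologies.

\begin{rmk}\label{closed}
(1) If $F$ is closed and $F\cap T$ is unbounded, then $F$ contains every column. So it contains $\top$, and $F=Y$.

(2) If $A\subseteq T$ is bounded and stable, then $\da A$ is closed and $\da A\cap\hat T=A$. Here (C3) holds because $\lambda(A)$ has a greatest element when $A\neq\emptyset$.

(3) If $M\subseteq Y-\hat T$ has at most one point in each column, then $\da M$ is closed.

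In particular each $\da y$ is closed, so the given order is the specialization order of $Y$.
\end{rmk}

\begin{lem}\label{spaces}
The space $Y$ is sober and compactly generated. The space $Z$ is compactly generated but not well-filtered, and $G$ is both its sobrification and its well-filterification.
\end{lem}

\begin{proof}
Claim 1. $Y$ is sober.

We have $Y=\da\top$. Let $F\neq Y$ be irreducible and closed. Then $A=F\cap T$ is bounded and stable. If $x\in\hat T-A$ and the column of $x$ meets $F$, then $F$ has a highest point in that column, by (C3). Let $M$ consist of these highest points, together with $o$ if $o\in F$. Then $F=\da A\cup\da M$, so $F=\da A$ or $F=\da M$.

If $F=\da M$, choose a maximal point $y$ of $M$. From $F=\da y\cup\da(M-\{y\})$ we get $F=\da y$. If $F=\da A$, let $\delta$ be the least level in $A$. Choose $t\in A$ of level $\delta$, different from $(\delta,a)$ if possible. No basic sequence in $A$ has limit $t$, so $A-\{t\}$ is stable. From $F=\da t\cup\da(A-\{t\})$ we get $F=\da t$.

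Claim 2. $Y$ and $Z$ are compactly generated.

Three kinds of mappings from compact ordinal spaces into $Y$ are continuous. For $y\le y'$, there is the mapping on $\omega+1$ with $n\mapsto y'$ and $\omega\mapsto y$. There are the basic sequences with their limits. For $x\in\hat T$, there is the mapping $\alpha\mapsto\langle x,\alpha\rangle$ on $\omega_1+1$. A set with closed preimages under all of these satisfies (C1)--(C3). So $Y$ is compactly generated.

Likewise, a closed set $F$ of $kZ$ is a lower set of $Z$, satisfies (C2), and satisfies (C3) for $x\in T$. If $F\cap T$ is unbounded, then $F=Z$. Otherwise $F\cup\da(F\cap T)$ is a closed subset of $Y$ whose trace on $Z$ is $F$.

Claim 3. $Z$ is not well-filtered.

Each $T_\alpha$ is compact. Indeed, the trace on $T_\alpha$ of a proper closed subset of $Y$ is bounded and stable, so Remark \ref{stable}(3) applies. The sets $T_\alpha$ are nonempty and saturated in $Z$, and they form a chain with empty intersection.

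Finally, $G$ is a saturated subspace of a sober space, so it is sober. Every nonempty open subset of $G$ contains $\top$, and it meets $Z$ by Remark \ref{closed}(1). Hence $U\mapsto U\cap Z$ is an isomorphism from $\OO(G)$ to $\OO(Z)$, and $G$ is the sobrification of $Z$. As $G-Z$ is a single point, Claim 3 and Remark \ref{standard}(4) give $W(Z)=G$.
\end{proof}

\begin{lem}\label{invisible}
For every probe $f: C\lra G$, the set $f^{-1}(Z)$ is closed.
\end{lem}

\begin{proof}
Since $G$ is sober, $f$ extends to the sobrification of $C$. We may therefore assume that $C$ is locally compact. Suppose, on the contrary, that $f(u)=\top$ and every neighbourhood of $u$ meets $f^{-1}(Z)$.

Claim 1. Some open neighbourhood $V$ of $u$ has $f(V)\subseteq\hat T$.

The set $\{o\}$ is closed, so $u$ has a compact neighbourhood $N_0$ with $o\notin f(N_0)$. Suppose that $f(N_0)$ contains points $y_0,y_1,\ldots$ from distinct columns. The closed sets $\da\{y_n: n\ge k\}$ then decrease and meet $f(N_0)$, while their intersection is $\{o\}$. This contradicts compactness. So the set $A$ of those $x\in T$ whose column meets $f(N_0)$ is finite. Take $V=\operatorname{int}(N_0)-f^{-1}(\da A)$.

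Claim 2. If $K\subseteq\hat T$ is compact, then $K\cap T$ is stable.

Let $(t_n)$ be a basic sequence in $K$ with limit $t$. The closed sets $\da(\{t_n: n\ge k\}\cup\{t\})$ decrease and meet $K$. Their only common point in $\hat T$ is $t$. Hence $t\in K$.

Now choose a compact neighbourhood $N\subseteq V$ of $u$, and put $B=f(N)\cap T$. By Claim 2, $B$ is stable. If $B$ were bounded, then $\operatorname{int}(N)-f^{-1}(\da B)$ would be a neighbourhood of $u$ missing $f^{-1}(Z)$. So $\lambda(B)$ is closed and unbounded, and each $\lambda(B)\cap S_m$ is unbounded. Consequently there is a limit ordinal $\delta<\omega_1$ such that
\begin{equation}\label{cofinal}
\lambda(B)\cap S_m\cap\delta\ \mbox{ is cofinal in }\delta\mbox{ for every }m\in\omega.
\end{equation}

The open sets $Y-\da(\delta,a)$ and $Y-\da(\delta,b)$ cover $\hat T$. So each point of $N$ has a compact neighbourhood inside $V$ whose image misses $(\delta,a)$ or misses $(\delta,b)$. Taking a finite subcover, we obtain compact sets $N_a,N_b\subseteq V$ with
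$$N\subseteq N_a\cup N_b,\qquad(\delta,a)\notin f(N_a),\qquad(\delta,b)\notin f(N_b).$$
The sets $B_a=f(N_a)\cap T$ and $B_b=f(N_b)\cap T$ are stable, and they cover $B$. By \eqref{cofinal}, for each $m$ one of them has points of colour $m$ at levels below $\delta$ and cofinal in $\delta$.

If $B_a$ does so for infinitely many $m$, then by (B2) it contains $(\delta,m)$ for these $m$, and by (B1) it contains $(\delta,a)$. Otherwise $B_b$ does so for infinitely many $m$. Then $B_b$ contains a sequence of type (B3) whose levels increase to $\delta$, so it contains $(\delta,b)$. Both cases are impossible.
\end{proof}

\begin{thm}\label{negative}
(1) There is a compactly generated space whose well-filterification is not core compactly generated. In particular, not every Smyth generated space is core compactly generated.

(2) There is a sober space $G$ such that neither $cG$ nor $kG$ is well-filtered.

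(3) Let $\mathbf A$ be a category of well-filtered core compactly generated spaces that contains all sober compactly generated spaces. Then $\mathbf A$ is not cartesian closed.
\end{thm}

\begin{proof}
(1) The set $Z$ is closed in $cG$ by Lemma \ref{invisible}, but it is a proper dense subset of $G$. So $W(Z)=G$ is not core compactly generated. It is Smyth generated by Theorem \ref{ccg}.

(2) The set $Z$ is closed in both $cG$ and $kG$. Since $Z$ is compactly generated, both spaces induce its original topology on it. So each has a closed subspace that is not well-filtered.

(3) The category $\mathbf A$ contains $Y$, the Sierpi\'nski space $\mathbb S=\{0<1\}$ and all compact Hausdorff spaces. Suppose that it is cartesian closed, and let $E$ be the exponential of $Y$ by $\mathbb S$ in $\mathbf A$. The one-point space is terminal, so we may identify the points of $E$ with the pairs $(y_0,y_1)$ such that $y_0\le y_1$ in $Y$. The two evaluations $\pi_0,\pi_1: E\lra Y$ are continuous.

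Let $A\in\mathbf A$, and let $f_0\le f_1$ be continuous mappings from $A$ to $Y$. Then $(x,i)\mapsto f_i(x)$ is continuous on the topological product $A\times\mathbb S$. Compose it with the canonical mapping from the product in $\mathbf A$, and transpose. This shows that $\langle f_0,f_1\rangle: A\lra E$ is continuous.

Apply this with $A$ compact Hausdorff. Since $Z$ is compactly generated, the mapping
$$j: Z\lra E,\qquad j(z)=(o,z),$$
is continuous. It is an embedding, because $\pi_1\circ j$ is the inclusion of $Z$ in $Y$.

Let $p: C\lra E$ be a probe. The set $C_0=(\pi_0\circ p)^{-1}(o)$ is closed in $C$, hence core compact, and $\pi_1\circ p$ maps it into $\ua o=G$. By Lemma \ref{invisible},
$$p^{-1}(j(Z))=C_0\cap(\pi_1\circ p)^{-1}(Z)$$
is closed. As $E$ is core compactly generated, $j(Z)$ is closed in $E$. But $E$ is well-filtered and $Z$ is not, a contradiction.
\end{proof}

\begin{cor}
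Neither the well-filtered compactly generated spaces nor the well-filtered core compactly generated spaces form a cartesian closed category. Both are contained in the cartesian closed category $\SG$.
\end{cor}

\end{document}
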